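\documentclass[10pt,a4paper]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\widetilde{W}}
\newcommand{\coQ}{\check{Q}}
\newcommand{\corho}{\check{\rho}}
\newcommand{\ac}{A_{\circ}}
\newcommand{\skal}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Rational Shi tableaux in the classical types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rational Shi tableau of a dominant $p$-stable element of an affine Weyl group records how many of its inversions of height less than $p$ belong to each root direction. Sulzgruber showed in type $A$ that the tableau determines the element, and conjectured the same for every root system. We prove this conjecture for all classical root systems and all $p$ prime to the Coxeter number $h$. More precisely, the element is the unique solution of an explicit optimisation problem, which can be solved one row of the tableau at a time. In arbitrary type we give an inversion formula for $p<h/2$. The conjecture remains open in types $F_4$, $E_6$, $E_7$ and $E_8$ when $p>h/2$ and $p\not\equiv\pm1$ modulo $h$. We also confirm two conjectures on hook lengths of simultaneous cores.
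\end{abstract}

\maketitle

Let $\Phi$ be an irreducible crystallographic root system with Coxeter number $h$, and let $p$ be a positive integer prime to $h$. The $p$-stable elements of the affine Weyl group of $\Phi$ extend the regions of the Shi arrangement to rational Catalan combinatorics. They are due to Gorsky, Mazin and Vazirani~\cite{GMV16} in type $A$ and to Thiel~\cite{Thi16} in general. Sulzgruber~\cite{Sul16} attached to each dominant $p$-stable element a rational Shi tableau, generalising the tableaux of~\cite{FTV11}. He proved in type $A$ that the tableau determines the element, and made the general statement the main conjecture of his paper (see Section~\ref{sec:tableaux} for the definitions).

His proof translates the tableau into a pair of rational Dyck paths and applies a theorem of Ceballos, Denton and Hanusa~\cite{CDH16}. In type $A$ more is now known. The row-sums of the tableau already suffice by the work of Thomas and Williams~\cite{TW18}, and McCammond, Thomas and Williams~\cite{MTW19} removed the assumption of dominance. Type $C_n$ can be reduced to type $A_{2n-1}$ by folding. In the other types the only cases we know of are $p=mh\pm1$. There the tableau names a dominant region of the $m$-extended Shi arrangement, and the stable element is the minimal or the maximal alcove of that region~\cite{Shi87,Ath05,Som05,AT06,Thi16}. This covers all admissible $p$ in type $G_2$. The zeta maps of types $B$, $C$ and $D$ in~\cite{ST16} likewise concern $p=h+1$.

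\smallskip
Our main result, Theorem~\ref{thm:main}, establishes the conjecture for all four infinite families and every $p$. The essentially new cases are $B_n$ and $D_n$. The proof in Section~\ref{sec:classical} treats the four families together, and uses neither lattice paths nor the type $A$ results above. It yields two refinements. The stable element is the lexicographic optimum of a sequence of linear forms whose coefficients are read off from the tableau (Corollary~\ref{cor:optimum}). This is a rational counterpart of the extremal alcoves of Shi regions. Moreover the reconstruction is triangular: the first rows of the tableau determine the same rows of the inversion table (Corollary~\ref{cor:triangular}).

\smallskip
In Section~\ref{sec:small} we invert the tableau in every type when $p<h/2$ (Theorem~\ref{thm:small}). We do not obtain the full conjecture, and list the remaining exceptional cases there. The short Section~\ref{sec:hooks} is independent of the rest and settles the two other conjectures of~\cite{Sul16}.

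\section{Rational Shi tableaux}\label{sec:tableaux}

We follow the conventions of~\cite{Sul16} and refer to~\cite{Hum90} for background. Let $\Phi^+$ be a positive system, $W$ the Weyl group, $\coQ$ the coroot lattice, $\W=W\ltimes\coQ$ the affine Weyl group and $\ac$ the fundamental alcove. An affine root $\alpha+k\delta$, where $\alpha\in\Phi$ and $k\in\Z$, has height $\hgt(\alpha)+kh$. It is positive if $k>0$, or if $k=0$ and $\alpha\in\Phi^+$. If $\omega\in\W$ is the map $x\mapsto q+sx$ with $q\in\coQ$ and $s\in W$, then
\[
\omega\cdot(\alpha+k\delta)=s\alpha+(k-\skal{q,s\alpha})\delta .
\]
The element $\omega$ is \emph{dominant} if $\omega(\ac)$ lies in the dominant chamber. It is \emph{$p$-stable} if it sends all affine roots of height $p$ to positive affine roots. Throughout Sections~\ref{sec:tableaux}--\ref{sec:small} we assume $\gcd(p,h)=1$.

The \emph{rational Shi tableau} of a dominant $p$-stable element $\omega$ consists of the numbers
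\[
t^p_\alpha(\omega)=\#\big\{k\geq1:0<\hgt\big(\omega^{-1}\cdot(\alpha-k\delta)\big)<p\big\},
\qquad\alpha\in\Phi^+.
\]

\begin{conjecture}[{\cite[Sec.~2]{Sul16}}]\label{conj:shi}
Distinct dominant $p$-stable elements of $\W$ have distinct rational Shi tableaux.
\end{conjecture}

We prove the following at the end of Section~\ref{sec:classical}.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj:shi} holds in types $A_n$, $B_n$, $C_n$ and $D_n$, for every rank and every $p$ prime to $h$.
\end{theorem}

It is convenient to replace $\omega$ by a point. Let $\corho$ be the vector with $\skal{\alpha,\corho}=\hgt(\alpha)$ for all $\alpha\in\Phi$, and set
\[
y=y(\omega)=hq+s\corho .
\]
From $\omega^{-1}\cdot(\alpha+k\delta)=s^{-1}\alpha+(k+\skal{q,\alpha})\delta$ we get
\begin{equation}\label{eq:height}
\hgt\big(\omega^{-1}\cdot(\alpha+k\delta)\big)=\skal{\alpha,y}+kh .
\end{equation}
Since $\corho/h\in\ac$, the point $y/h$ lies in $\omega(\ac)$. Thus $\skal{\alpha,y}$ is an integer not divisible by $h$ for every root $\alpha$. If $\omega$ is dominant, then a root $\alpha$ is positive if and only if $\skal{\alpha,y}>0$. In this case the numbers
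\[
k_\alpha(\omega)=\floor{\skal{\alpha,y}/h},\qquad\alpha\in\Phi^+,
\]
form the \emph{inversion table} of $\omega$. They locate the alcove $\omega(\ac)$ and therefore determine $\omega$.

\begin{lemma}\label{lem:basic}
Let $\omega\in\W$ be dominant and $y=y(\omega)$.
\begin{enumerate}[(i)]
\item\label{it:stable} The element $\omega$ is $p$-stable if and only if $\skal{\alpha,y}\leq p$ for all $\alpha\in\Phi$ with $\skal{\alpha,y}\equiv p$ modulo $h$.
\item\label{it:entry} Suppose $\omega$ is $p$-stable and let $\alpha\in\Phi^+$. Then
\[
t^p_\alpha(\omega)=\#\{j\geq1:0<\skal{\alpha,y}-jh<p\}.
\]
\item\label{it:bounds} In the situation of~\eqref{it:entry} put $t=t^p_\alpha(\omega)$ and $k=k_\alpha(\omega)$, and write $\skal{\alpha,y}=hk+r$. Then $t\leq k$ and $r+ht-p<h$. If $t<k$ then $r+ht-p>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:height} the images under $\omega$ of the affine roots of height $p$ are the $\alpha+k\delta$ with $\skal{\alpha,y}+kh=p$. If $k=0$ then $\alpha\in\Phi^+$ by dominance. Such an image is therefore positive exactly when $k\geq0$, which gives~\eqref{it:stable}. Claim~\eqref{it:entry} is immediate from~\eqref{eq:height}.

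By~\eqref{it:entry}, $t$ counts the terms less than $p$ among the $k$ numbers $r,r+h,\dots,r+(k-1)h$. Hence $t\leq k$ and $r+(t-1)h<p$. The last inequality also holds for $t=0$, because $r<h$. If $t<k$ then $r+th\geq p$. Equality would give $\skal{\alpha,y}=p+(k-t)h$, which is excluded by~\eqref{it:stable}.
\end{proof}

For example, let $\Phi=D_5$ and $p=5$, so that $h=8$ and $\corho=(4,3,2,1,0)$. Taking $q=(2,2,1,1,0)$ and $s\corho=(4,-1,2,-3,0)$ gives a dominant $5$-stable element with $y=5\corho$. Its two tables depend only on the height of the root:
\[
\begin{array}{c|ccccccc}
\hgt(\alpha)&1&2&3&4&5&6&7\\ \hline
k_\alpha&0&1&1&2&3&3&4\\
t^5_\alpha&0&1&0&1&1&0&1
\end{array}
\]

\section{The classical types}\label{sec:classical}

In this section $\Phi$ is a classical root system in its usual coordinates. We write its roots as differences of \emph{letters}, which are ordered as in the following table.
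\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|l}
\Phi&\text{letters}&h&\corho\\ \hline
A_{n-1}&e_1,\dots,e_n&n&(\frac{n-1}2,\frac{n-3}2,\dots,\frac{1-n}2)\\
B_n&e_1,\dots,e_n,0^+,0^-,-e_n,\dots,-e_1&2n&(n,n-1,\dots,1)\\
C_n&e_1,\dots,e_n,-e_n,\dots,-e_1&2n&(n-\frac12,n-\frac32,\dots,\frac12)\\
D_n&e_1,\dots,e_n,-e_n,\dots,-e_1&2n-2&(n-1,n-2,\dots,0)
\end{array}
\]
Here $0^+$ and $0^-$ are two different letters that both stand for the zero vector. In types $B$ and $D$ each letter $a$ has an \emph{opposite} $\bar a$: the letters $e_i$ and $-e_i$ are opposite, and so are $0^+$ and $0^-$. In types $A$ and $C$ no letters are regarded as opposite, and every case or condition below that involves a bar is to be ignored. In all four types, $a-b$ is a root if and only if $a\notin\{b,\bar b\}$.

The \emph{row} of a letter $b$ is the set
\[
R_b=\{a:a-b\in\Phi^+\}.
\]
All elements of $R_b$ precede $b$, and every positive root is of the form $a-b$ with $a\in R_b$. By row $b$ of a tableau or an inversion table we mean its entries at the roots $a-b$ with $a\in R_b$.

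Given $\omega\in\W$, we call $y_a=\skal{a,y(\omega)}$ the \emph{value} of the letter $a$. If $\omega$ is dominant then
\begin{equation}\label{eq:row}
R_b=\{a:y_a>y_b\text{ and }a\neq\bar b\}.
\end{equation}

\begin{lemma}\label{lem:values}
The values of the letters lie in one coset of $\Z$, and they meet each of the $h$ classes modulo $h$ in this coset. Distinct letters with congruent values are opposite. In types $B$ and $D$ the values are integers, and each of the classes $0$ and $h/2$ contains the values of two opposite letters.
\end{lemma}

\begin{proof}
For $y=\corho$ this can be read off from the table. The group $W$ permutes the letters and preserves opposition, if we let it fix $0^\pm$. Adding $hq$ to $y$ does not change the values modulo $h$, since $\coQ\subseteq\Z^n$.
\end{proof}

We call a letter \emph{double} if its value is congruent to that of another letter.

\smallskip
Fix a dominant $p$-stable element $\omega$ and a letter $b$. For any letter $c$ let $r(c)\in\{0,\dots,h-1\}$ be the residue of $y_c-y_b$ modulo $h$. For $a\in R_b$ abbreviate $k(a)=k_{a-b}(\omega)$ and $t(a)=t^p_{a-b}(\omega)$. Thus $y_a-y_b=hk(a)+r(a)$ and $r(a)\neq0$.

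Let $I\subseteq R_b$ be a non-empty set such that $\bar a\notin R_b$ for all $a\in I$. We call $I$ an \emph{initial segment} if it contains every $c\in R_b$ with $r(c)\leq\max r(I)$. We call it a \emph{final segment} if it contains every $c\in R_b$ with $r(c)\geq\min r(I)$.

The next lemma is the core of the argument. It compares the mean of the tableau over a segment with the slope $p/h$. Coprimality makes the inequalities strict, much as it rules out touch points of parking words in~\cite{MTW19}.

\begin{lemma}\label{lem:segment}
\begin{enumerate}[(i)]
\item\label{it:initial} If $I$ is an initial segment and $k(a)>t(a)$ for all $a\in I$, then
\[
\sum_{a\in I}\big(h\,t(a)-p\big)>0 .
\]
\item\label{it:final} If $I$ is a final segment, then
\[
\sum_{a\in I}\big(h\,t(a)-p\big)<0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
No two elements of $I$ are opposite. By Lemma~\ref{lem:values} the map $r$ is therefore injective on $I$, and $0<\#I<h$. Hence $h$ does not divide $p\cdot\#I$, and the sum in question is not zero. It suffices to prove the weak inequalities.

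For $a\in I$ set
\[
r^*(a)=r(a)+h\,t(a)-p .
\]
The numbers $r^*(a)$ are distinct because $r^*(a)\equiv r(a)-p$ modulo $h$. They are less than $h$ by Lemma~\ref{lem:basic}\,\eqref{it:bounds}. We will find a permutation $\pi$ of $I$ such that for all $a\in I$
\begin{equation}\label{eq:pi}
r(\pi(a))\leq r^*(a)\quad\text{in case~\eqref{it:initial}},
\qquad\quad
r(\pi(a))\geq r^*(a)\quad\text{in case~\eqref{it:final}}.
\end{equation}
Summing over $I$ then proves the lemma.

In case~\eqref{it:initial} let $J$ be the set of $a\in I$ with $r^*(a)\leq\max r(I)$. In case~\eqref{it:final} let $J$ be the set of $a\in I$ with $r^*(a)\geq\min r(I)$. If $a\in I-J$ then~\eqref{eq:pi} holds for any choice of $\pi(a)\in I$. So we only need an injection $\pi:J\to I$ satisfying~\eqref{eq:pi}.

Let $a\in J$. Then $0<r^*(a)<h$. Indeed, positivity follows from Lemma~\ref{lem:basic}\,\eqref{it:bounds} in case~\eqref{it:initial}, and from the definition of $J$ in case~\eqref{it:final}. By Lemma~\ref{lem:values} there is a letter $c$ with $r(c)=r^*(a)$. Any such letter satisfies $y_a-y_c\equiv p$ modulo $h$, so $c\neq a$. Also $c\neq\bar a$, because in types $B$ and $D$ the numbers $h$ and $y_a-y_{\bar a}=2y_a$ are even while $p$ is odd. Thus $a-c$ is a root, and Lemma~\ref{lem:basic}\,\eqref{it:stable} gives
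\[
y_c-y_b\geq y_a-y_b-p=r^*(a)+h\big(k(a)-t(a)\big)>0 .
\]
In view of~\eqref{eq:row} we have shown:
\begin{equation}\label{eq:pred}
\text{if $r(c)=r^*(a)$, then $y_c>y_b$, and $c\in R_b$ or $c=\bar b$.}
\end{equation}

Suppose first that $r(c)=r^*(a)$ for some $c\neq\bar b$. Then $c\in R_b$, and $c\in I$ because $I$ is a segment and $a\in J$. Set $\pi(a)=c$. This letter is not double. Otherwise~\eqref{eq:pred} would apply to $\bar c$ as well, but $\bar c\notin R_b$ since $c\in I$, and $\bar c\neq\bar b$ since $c\neq b$.

Now suppose that $\bar b$ is the only letter with residue $r^*(a)$. This happens only in types $B$ and $D$, and for at most one $a\in J$. By~\eqref{eq:pred} we have $-y_b>y_b$, so $y_b<0$. Moreover $r^*(a)\equiv-2y_b$ modulo $h$, so $r^*(a)$ is even. Define
\[
u=\frac{r^*(a)}2\quad\text{in case~\eqref{it:initial}},
\qquad\quad
u=\frac{r^*(a)+h}2\quad\text{in case~\eqref{it:final}}.
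\]
Then $0<u<r^*(a)$ in the first case and $r^*(a)<u<h$ in the second. In both cases $2(y_b+u)\equiv0$ modulo $h$. By Lemma~\ref{lem:values} two opposite letters have residue $u$, and one of them, say $c$, has $y_c\geq0>y_b$. Since $u\neq r(\bar b)$ we have $c\neq\bar b$, and hence $c\in R_b$. As $I$ is a segment and $a\in J$, we conclude that $c\in I$. Set $\pi(a)=c$. This letter is double.

The map $\pi:J\to I$ satisfies~\eqref{eq:pi} by construction. The images chosen in the first way have distinct residues and are not double. At most one image is chosen in the second way, and it is double. Therefore $\pi$ is injective.
\end{proof}

Segments arise as soon as two inversion tables are compared. In the following theorem the second element need not be stable.

\begin{theorem}\label{thm:compare}
Let $\omega$ be dominant and $p$-stable, and let $\omega'\neq\omega$ be dominant. Let $b$ be the first letter such that the inversion tables of $\omega$ and $\omega'$ differ in row $b$. If $k_{a-b}(\omega')\geq t^p_{a-b}(\omega)$ for all $a\in R_b$, then
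\[
\sum_{a\in R_b}\big(h\,t^p_{a-b}(\omega)-p\big)\big(k_{a-b}(\omega)-k_{a-b}(\omega')\big)>0 .
\]
\end{theorem}

\begin{proof}
Use primes for the quantities attached to $\omega'$, and put $d(a)=k(a)-k'(a)$ for $a\in R_b$. Let $a\in R_b$ satisfy $d(a)\neq0$.

We first note that $\bar a\notin R_b$. Otherwise $\bar a$ would precede $b$, and the root $a-b=\bar b-\bar a$ would occur in row $\bar a$, contrary to the choice of $b$.

Now let $c\in R_b$ be different from $a$. Since $c\neq\bar a$, the difference $a-c$ is a root. In particular $r(a)\neq r(c)$. Either $a-c$ occurs in row $c$, or $c-a$ occurs in row $a$, and both letters precede $b$. Consequently
\[
\floor{\frac{y_a-y_c}h}=\floor{\frac{y'_a-y'_c}h}.
\]
The left side equals $k(a)-k(c)-\chi\big(r(a)<r(c)\big)$, where $\chi$ denotes the truth value, and similarly on the right. Thus
\[
d(a)-d(c)=\chi\big(r(a)<r(c)\big)-\chi\big(r'(a)<r'(c)\big).
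\]
It follows that $d(c)\geq d(a)$ if $r(c)<r(a)$, and that $d(c)\leq d(a)$ if $r(c)>r(a)$.

For $l\geq1$ define
\[
I_l^+=\{a\in R_b:d(a)\geq l\},\qquad I_l^-=\{a\in R_b:d(a)\leq-l\}.
\]
We have just shown that each non-empty $I_l^+$ is an initial segment and each non-empty $I_l^-$ is a final segment. For $a\in I_l^+$ the hypothesis gives $k(a)>k'(a)\geq t(a)$. Finally
\[
\sum_{a\in R_b}\big(h\,t(a)-p\big)d(a)
=\sum_{l\geq1}\Bigg(\sum_{a\in I_l^+}\big(h\,t(a)-p\big)-\sum_{a\in I_l^-}\big(h\,t(a)-p\big)\Bigg).
\]
By Lemma~\ref{lem:segment} each non-empty $I_l^\pm$ makes a positive contribution, and at least one of these sets is non-empty.
\end{proof}

This describes $\omega$ in terms of its tableau alone, without reference to stability.

\begin{corollary}\label{cor:optimum}
Let $(t_\alpha)$ be the rational Shi tableau of a dominant $p$-stable element $\omega$. For a letter $b$ and a dominant element $\nu\in\W$ set
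\[
E_b(\nu)=\sum_{a\in R_b}(h\,t_{a-b}-p)\,k_{a-b}(\nu).
\]
Among all dominant $\nu$ with $k_\alpha(\nu)\geq t_\alpha$ for all $\alpha\in\Phi^+$, the sequence $(E_b(\nu))_b$ is lexicographically largest for $\nu=\omega$, and only for $\nu=\omega$.
\end{corollary}

\begin{proof}
The element $\omega$ satisfies the constraints by Lemma~\ref{lem:basic}\,\eqref{it:bounds}. Let $\nu\neq\omega$ also satisfy them, and let $b$ be the first row in which the inversion tables differ. Then $E_c(\nu)=E_c(\omega)$ for all $c$ preceding $b$, and $E_b(\nu)<E_b(\omega)$ by Theorem~\ref{thm:compare}.
\end{proof}

If $p=mh+1$ then all coefficients $h\,t_\alpha-p$ are negative, in accordance with the minimality of the stable alcove in its Shi region. In general both signs occur, and $\omega$ need not be the shortest candidate. In the example of Section~\ref{sec:tableaux}, consider the element $\nu$ with $y(\nu)=(20,14,9,5,0)$. Its inversion table differs from that of $\omega$ only at $e_2+e_3$, where the entry drops from $3$ to $2$. So $\nu$ satisfies the constraints and is shorter than $\omega$. However, $E_{-e_3}(\nu)=E_{-e_3}(\omega)-3$.

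\begin{corollary}\label{cor:triangular}
Let $\omega$ and $\omega'$ be dominant and $p$-stable, and let $c$ be a letter. If their rational Shi tableaux agree in all rows up to and including $c$, then so do their inversion tables.
\end{corollary}

\begin{proof}
Suppose the inversion tables first differ in row $b$, where $b$ equals or precedes $c$. The tableaux agree in row $b$, and each tableau is bounded entrywise by the corresponding inversion table. Hence Theorem~\ref{thm:compare} applies both to $(\omega,\omega')$ and to $(\omega',\omega)$. The two sums are negatives of each other, so they cannot both be positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Corollary~\ref{cor:triangular} to the last letter, and recall that a dominant element is determined by its inversion table.
\end{proof}

\section{Small parameters in arbitrary type}\label{sec:small}

Now let $\Phi$ be any irreducible crystallographic root system. We use Thiel's theorem that the $p$-stable elements of $\W$ are in bijection with $\coQ/p\coQ$~\cite[Sec.~8]{Thi16}. In fact we only need that there are finitely many.

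\begin{lemma}\label{lem:simple}
If $\omega$ is dominant and $p$-stable, then $\skal{\sigma,y(\omega)}\leq p$ for every simple root $\sigma$.
\end{lemma}

\begin{proof}
Let $y=y(\omega)$, and let $\lambda\in\coQ$ be a positive multiple of the fundamental coweight dual to $\sigma$. Suppose that $\skal{\beta,\lambda}\leq0$ for all roots $\beta$ with $\skal{\beta,y}\equiv p$ modulo $h$. Then by Lemma~\ref{lem:basic}\,\eqref{it:stable} the points $y+jh\lambda$ with $j\geq0$ belong to infinitely many dominant $p$-stable elements, which is impossible. So some root $\beta$ with $\skal{\beta,y}\equiv p$ contains $\sigma$ with a positive coefficient. Dominance and stability give $\skal{\sigma,y}\leq\skal{\beta,y}\leq p$.
\end{proof}

Every positive root $\alpha$ is the end of a \emph{saturated chain} $\alpha_1,\dots,\alpha_l=\alpha$ of positive roots, meaning that $\alpha_1$ and all differences $\alpha_i-\alpha_{i-1}$ are simple roots.

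\begin{theorem}\label{thm:small}
Let $p<h/2$, let $\omega$ be dominant and $p$-stable, and let $\alpha_1,\dots,\alpha_l=\alpha$ be a saturated chain. Then
\[
k_\alpha(\omega)=\#\big\{i\in\{2,\dots,l\}:t^p_{\alpha_{i-1}}(\omega)=0\text{ and }t^p_{\alpha_i}(\omega)=1\big\}.
\]
In particular Conjecture~\ref{conj:shi} holds in every type when $p<h/2$.
\end{theorem}

\begin{proof}
Put $z_i=\skal{\alpha_i,y(\omega)}$. No $z_i$ is divisible by $h$, and by Lemma~\ref{lem:simple} we have $z_1\leq p$ and $0<z_i-z_{i-1}\leq p$. By Lemma~\ref{lem:basic}\,\eqref{it:entry} the entry $t^p_{\alpha_i}(\omega)$ equals $1$ if $z_i$ lies in one of the open intervals $(jh,jh+p)$ with $j\geq1$, and equals $0$ otherwise.

For each $j$ with $1\leq j\leq k_\alpha(\omega)$ there is a unique $i\geq2$ with $z_{i-1}<jh<z_i$. For this index
\[
(j-1)h+p<jh-p<z_{i-1}<jh<z_i<jh+p,
\]
so the entries at $\alpha_{i-1}$ and $\alpha_i$ are $0$ and $1$. Different $j$ give different $i$. Conversely, suppose these two entries are $0$ and $1$. Then $z_i\in(jh,jh+p)$ for some $j$ with $1\leq j\leq k_\alpha(\omega)$. The smaller number $z_{i-1}$ lies outside this interval, so $z_{i-1}<jh<z_i$.
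\end{proof}

Apart from $p=1$, Theorem~\ref{thm:small} covers $p=5$ in types $F_4$ and $E_6$, $p=5,7$ in type $E_7$, and $p=7,11,13$ in type $E_8$. Together with Theorem~\ref{thm:main} and the known cases $p=mh\pm1$, it leaves Conjecture~\ref{conj:shi} open only for
\[
\Phi\in\{F_4,E_6,E_7,E_8\},\qquad p>h/2,\qquad p\not\equiv\pm1\pmod h .
\]
We have not been able to decide these cases. The argument of Section~\ref{sec:classical} relies on the fact that each letter has at most one other letter from which it does not differ by a root. This fails for the weights of the smallest representations of these four types.

\section{Hook lengths of simultaneous cores}\label{sec:hooks}

We close with the conjectures stated at the end of~\cite[Sec.~1]{Sul16}. Let $\kappa$ be an $n,p$-core, that is, a partition with no hook of length $n$ or $p$. Call the elements of $B=\{\kappa_i-i:i\geq1\}$ \emph{beads} and all other integers \emph{gaps}. The cells of $\kappa$ correspond to the pairs $g<b$ consisting of a gap $g$ and a bead $b$, and such a cell has hook length $b-g$. The set $B$ is closed under subtracting $n$ and $p$.

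In this language the cell $(g,b)$ lies in an \emph{$n$-row} if $b+n\notin B$, and in a \emph{$p$-column} if $g-p\in B$. Let $H_{n,p}(\kappa)$ be the multiset of hook lengths of the cells with both properties. It is shown in~\cite{Sul16} that its cardinality is the skew length of $\kappa$.

\begin{theorem}\label{thm:hooks}
Let $n$ and $p$ be coprime and let $\kappa$ be an $n,p$-core. Then every hook length of $\kappa$ occurs in $H_{n,p}(\kappa)$. Moreover, if $z\geq0$ and $z+n\in H_{n,p}(\kappa)$, then $z\in H_{n,p}(\kappa)$.
\end{theorem}

\begin{proof}
Let $z$ be a hook length of $\kappa$, and suppose $z\notin H_{n,p}(\kappa)$. The set $D=\{b\in B:b-z\notin B\}$ is finite and non-empty. Each $b\in D$ satisfies $b+n\in B$ or $b-z-p\notin B$. In the first case $b+n\in D$, and in the second case $b-p\in D$. Hence $D$ contains a closed walk with steps $+n$ and $-p$. By coprimality the number of steps $-p$ is a positive multiple of $n$, and $D$ meets every residue class modulo $n$.

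For $i\in\Z/n\Z$ let $m_i$ be the largest bead in the class $i$. Choose $b\in D$ in this class. Since $b-z$ is a gap, we have $m_i-z\geq b-z>m_{i-z}$. Summing over $i$ gives $-nz>0$, a contradiction.

For the second claim let the cell $(g,b)$ have hook length $z+n$. Then $b-n=g+z$ is a bead, so $z>0$ and $z$ is a hook length of $\kappa$. Now apply the first claim.
\end{proof}

\begin{thebibliography}{MTW19}

\bibitem[Ath05]{Ath05}
Christos A. Athanasiadis.
\newblock On a refinement of the generalized Catalan numbers for Weyl groups.
\newblock {\em Trans. Amer. Math. Soc.}, 357:179--196, 2005.

\bibitem[AT06]{AT06}
Christos A. Athanasiadis and Eleni Tzanaki.
\newblock On the enumeration of positive cells in generalized cluster complexes and Catalan hyperplane arrangements.
\newblock {\em J. Algebraic Combin.}, 23:355--375, 2006.

\bibitem[CDH16]{CDH16}
Cesar Ceballos, Tom Denton, and Christopher R. H. Hanusa.
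\newblock Combinatorics of the zeta map on rational Dyck paths.
\newblock {\em J. Combin. Theory Ser. A}, 141:33--77, 2016.

\bibitem[FTV11]{FTV11}
Susanna Fishel, Eleni Tzanaki, and Monica Vazirani.
\newblock Counting Shi regions with a fixed separating wall.
\newblock In {\em Proceedings of FPSAC 2011}, pages 351--362. \texttt{arXiv:1202.6648}.

\bibitem[GMV16]{GMV16}
Eugene Gorsky, Mikhail Mazin, and Monica Vazirani.
\newblock Affine permutations and rational slope parking functions.
\newblock {\em Trans. Amer. Math. Soc.}, 368, 2016. \texttt{arXiv:1403.0303}.

\bibitem[Hum90]{Hum90}
James E. Humphreys.
\newblock {\em Reflection Groups and Coxeter Groups}.
\newblock Cambridge Univ. Press, Cambridge, 1990.

\bibitem[MTW19]{MTW19}
Jon McCammond, Hugh Thomas, and Nathan Williams.
\newblock Fixed points of parking functions.
\newblock \texttt{arXiv:1901.02906}, 2019.

\bibitem[Shi87]{Shi87}
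Jian-Yi Shi.
\newblock Sign types corresponding to an affine Weyl group.
\newblock {\em J. London Math. Soc. (2)}, 35:56--74, 1987.

\bibitem[Som05]{Som05}
Eric Sommers.
\newblock $B$-stable ideals in the nilradical of a Borel subalgebra.
\newblock {\em Canad. Math. Bull.}, 48:460--472, 2005.

\bibitem[Sul16]{Sul16}
Robin Sulzgruber.
\newblock Rational Shi tableaux and the skew length statistic.
\newblock \texttt{arXiv:1512.04320}. Extended abstract in {\em Proceedings of FPSAC 2016}, pages 1147--1158.

\bibitem[ST16]{ST16}
Robin Sulzgruber and Marko Thiel.
\newblock On parking functions and the zeta map in types $B$, $C$ and $D$.
\newblock \texttt{arXiv:1609.03128}, 2016.

\bibitem[Thi16]{Thi16}
Marko Thiel.
\newblock From Anderson to zeta.
\newblock {\em Adv. in Appl. Math.}, 81:156--201, 2016. \texttt{arXiv:1504.07363}.

\bibitem[TW18]{TW18}
Hugh Thomas and Nathan Williams.
\newblock Sweeping up zeta.
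\newblock {\em Selecta Math. (N.S.)}, 24, 2018. \texttt{arXiv:1512.01483}.

\end{thebibliography}

\end{document}
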